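# A trace proof of the Auslander–Reiten conjecture for normal rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Kimura's projectivity criterion over rings satisfying $(S_2)$, and hence of the Auslander–Reiten conjecture for normal rings. We write down a self-extension of a high syzygy as a Čech cocycle of rank one. Its trace shows that it is not a coboundary.

## 1. Introduction

Rings are commutative and noetherian. Modules called $M$, $N$ or $W$ are finitely generated, and $M^*=\operatorname{Hom}_R(M,R)$. A module $M$ satisfies $(S_2)$ if $\operatorname{depth}M_{\mathfrak p}\ge\min\{2,\operatorname{ht}\mathfrak p\}$ for every prime $\mathfrak p$. We call $N$ an *$n$-th syzygy* if there is an exact sequence
$$0\to N\to F_{n-1}\to\dots\to F_0\to W\to0$$
with each $F_i$ finitely generated and projective. Over a local ring, $\Omega^nW$ is the $n$-th syzygy in the minimal free resolution of $W$.

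The Auslander–Reiten conjecture [AR], in its commutative form, says that $M$ is projective if $\operatorname{Ext}^i_R(M,M\oplus R)=0$ for all $i>0$. We give a new proof of the following theorem.

**Theorem 1** (Kimura [K, Theorem 1.1]). *Let $R$ satisfy $(S_2)$ and put $d=\dim R$. Suppose that $M_{\mathfrak p}$ has finite projective dimension whenever $\operatorname{ht}\mathfrak p\le1$. Then $M$ is projective if one of the following holds.*

1. *$\operatorname{Ext}^i_R(M,R)=\operatorname{Ext}^j_R(M^*,M^*)=0$ for $1\le i\le d$ and $1\le j\le d-1$.*
2. *$\operatorname{Ext}^i_R(M^*,R)=\operatorname{Ext}^j_R(M,M)=0$ for $1\le i\le d$ and $1\le j\le d-1$, and $M$ satisfies $(S_2)$.*
3. *$\operatorname{Ext}^i_R(M,R)=\operatorname{Ext}^j_R(M,M)=0$ for $1\le i\le 2d+1$ and $1\le j\le d-1$.*

By case (3), the conjecture holds for an $(S_2)$ ring if it holds locally in codimension one. In particular it holds for every normal ring.

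### Previous results

The conjecture was proved for the following normal rings before [K]:

- locally excellent Cohen–Macaulay ones containing $\mathbb Q$, by Huneke and Leuschke [HL];
- Gorenstein ones, see Araya [Ar];
- quotients of regular local rings containing $\mathbb Q$, by Dao, Eghbali and Lyle [DEL];
- all Cohen–Macaulay ones, by Kimura, Otake and Takahashi [KOT].

Kimura's is the only proof of Theorem 1 that I know of. The later paper [CDKMS] uses his results as an input, and Xu's recent geometric approach [X] is applied to Gorenstein rings.

Kimura completes the ring and builds a dualizing complex from Cohen's structure theorem. He then uses Tor–Ext duality to run three dimension-shifting arguments along that complex. He concludes with a freeness criterion involving the Auslander transpose, extended from [KOT] to infinitely generated coefficients. Case (3) also needs results on how syzygies and transposes act on torsionfree modules.

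### What is new

We replace all of that machinery by a single trace computation, which proves the following.

**Theorem 2.** *Let $(R,\mathfrak m,k)$ be a local ring of depth $t\ge2$. Let $N$ be a nonfree $(t+2)$-th syzygy such that $N_{\mathfrak p}$ is free for all primes $\mathfrak p\ne\mathfrak m$. Then $\operatorname{Ext}^{t-1}_R(N,N)\ne0$.*

The statement is a close variant of [K, Corollary 2.5]. The contribution is its proof, which exhibits a nonzero class. It uses no completion, dualizing complex, injective module, duality theorem or transpose.

Theorem 1 follows by short reductions, which are modelled on [K] and given in full in Section 3. Section 4, which is not needed for Theorem 1, shows that the same argument lowers $2d+1$ to $2d$ in case (3).

Traces were used for this problem in [HL] and [DEL]. There one takes the trace of the identity and divides by the rank, which is why $\mathbb Q$ appears. We take the trace of a rank-one map instead, so no division occurs.

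### Standard facts used

Besides basic homological algebra we use four textbook facts.

**(A)** Over a local ring, if $M\neq0$ has finite projective dimension $p$, then $p=\operatorname{depth}R-\operatorname{depth}M$ [BH, 1.3.3]. Also $\operatorname{Ext}^p_R(M,R)\ne0$, by Nakayama's lemma.

**(B)** $M$ is reflexive provided that $M_{\mathfrak p}$ is reflexive when $\operatorname{depth}R_{\mathfrak p}\le1$, and $\operatorname{depth}M_{\mathfrak p}\ge2$ when $\operatorname{depth}R_{\mathfrak p}\ge2$ [BH, 1.4.1].

**(C)** The Čech complex $0\to R\to\bigoplus_iR_{x_i}\to\dots\to R_{x_1\cdots x_t}\to0$ of a regular sequence is exact except at its last term. Indeed, it is the direct limit of the Koszul complexes on the regular sequences $x_1^n,\dots,x_t^n$; see [BH, §3.5].

**(D)** For a finitely generated projective module $P$ over a ring $A$, evaluation defines the trace
$$\operatorname{tr}\colon\operatorname{End}_A(P)\cong\operatorname{Hom}_A(P,A)\otimes_AP\to A.$$
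It is linear, commutes with localization, and sends the map $v\mapsto f(v)e$ to $f(e)$.

## 2. Proof of Theorem 2

After removing a free summand, we may assume that $N=\Omega^{t+2}W\ne0$. Let $F$ be the minimal free resolution of $W$. Then $N\subseteq\mathfrak mF_{t+1}$, and $F_{t+1}=R^b$ with $b\ge1$.

Choose a maximal regular sequence $x_1,\dots,x_t$ in $\mathfrak m$ and put $x=x_1\cdots x_t$. By (C) there is an exact sequence
$$0\to R\to C^1\to\dots\to C^t\xrightarrow{\ \pi\ }H\to0,\qquad C^j=\bigoplus_{i_1<\dots<i_j}R_{x_{i_1}\cdots x_{i_j}},\tag{2.1}$$
in which $C^t=R_x$ and $H$ is the cokernel.

For $y\in\mathfrak m$, all the modules $\operatorname{Ext}^i_R(k,R_y)$ vanish, since $y$ acts on them both as zero and bijectively. Hence $\operatorname{Hom}_R(k,H)\cong\operatorname{Ext}^t_R(k,R)\ne0$. Fix a nonzero $\xi\in H$ with $\mathfrak m\xi=0$.

**Step 1: a socle element of $N\otimes H$.** The sequence (2.1) is a flat resolution of $H$ of length $t$. So $\operatorname{Tor}_i^R(W,H)=0$ for $i>t$, and therefore $\operatorname{Tor}_i^R(N,H)=0$ for $i>0$. These two vanishings give, respectively, exact sequences
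$$0\to N\otimes H\to F_{t+1}\otimes H\to F_t\otimes H,\tag{2.2}$$
$$0\to N\to N\otimes C^1\to\dots\to N\otimes C^t\to N\otimes H\to0.\tag{2.3}$$

Let $\eta=(\xi,0,\dots,0)\in H^b=F_{t+1}\otimes H$. It maps to zero in $F_t\otimes H$, because the differential of $F$ has entries in $\mathfrak m$. By (2.2), $\eta$ lies in the submodule $N\otimes H$. Let $f\colon N\to R$ be the first coordinate of the inclusion $N\subseteq R^b$. Then
$$f(N)\subseteq\mathfrak m,\qquad\mathfrak m\eta=0,\qquad(f\otimes1)(\eta)\ne0,\tag{2.4}$$
the last element being $\xi$.

**Step 2: the cocycle.** For $y\in\mathfrak m$, the $R_y$-module $N_y$ is projective. Thus
$$\operatorname{Hom}_R(N,N_y)=\operatorname{End}_{R_y}(N_y),\qquad \operatorname{Ext}^{i}_R(N,N_y)=0\quad(i>0).$$
Put $Z=\ker(N_x\to N\otimes H)$. Since $t\ge2$, dimension shifting along (2.3) gives
$$\operatorname{Ext}^{t-1}_R(N,N)\cong\operatorname{coker}\bigl(\operatorname{Hom}_R(N,N\otimes C^{t-1})\to\operatorname{Hom}_R(N,Z)\bigr).$$
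Lift $\eta$ to an element $e\in N\otimes C^t=N_x$, and define
$$\varphi\colon N\to N_x,\qquad\varphi(v)=f(v)\,e.$$
By (2.4), $f(v)\eta=0$ for every $v\in N$. So $\varphi$ takes values in $Z$ and defines a class in $\operatorname{Ext}^{t-1}_R(N,N)$.

**Step 3: its trace.** Suppose that this class is zero. Write $C^{t-1}=\bigoplus_iR_{y_i}$, where $y_i=\prod_{j\ne i}x_j$. Then there are $\psi_i\in\operatorname{End}_{R_{y_i}}(N_{y_i})$ with
$$\varphi=\sum_i\pm(\psi_i)_x\quad\text{in }\operatorname{End}_{R_x}(N_x).$$
By (D), $\operatorname{tr}\varphi$ lies in the image of $C^{t-1}\to C^t$, so $\pi(\operatorname{tr}\varphi)=0$. But (D) and (2.4) also give
$$\pi(\operatorname{tr}\varphi)=\pi(f_x(e))=(f\otimes1)(\eta)\ne0.$$
This contradiction proves the theorem. ∎

## 3. Proof of Theorem 1

Assume (1) or (3), and suppose that $M$ is not projective. The hypotheses pass to localizations. Localize at a prime that is minimal among those where $M$ is not free. Now $(R,\mathfrak m)$ is local, of dimension $d$ and depth $t\le d$, and $M$ is nonfree but free at every prime $\mathfrak p\ne\mathfrak m$.

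Since $\operatorname{Ext}^i_R(M,R)=0$ for $1\le i\le t$, fact (A) gives $\operatorname{pd}M=\infty$. Hence $d\ge2$, and so $t\ge2$ by $(S_2)$. Let $P$ be the minimal free resolution of $M$.

**Case (3).** For each $s\ge0$ there is an exact sequence
$$\operatorname{Ext}^{t-1+s}_R(M,\Omega^sM)\to\operatorname{Ext}^{t+s}_R(M,\Omega^{s+1}M)\to\operatorname{Ext}^{t+s}_R(M,P_s).\tag{3.1}$$
The left term vanishes for $s=0$, and the right term vanishes for $0\le s\le t+1$. By induction, the middle term vanishes for $0\le s\le t+1$. Thus the nonfree module $N=\Omega^{t+2}M$ satisfies
$$\operatorname{Ext}^{t-1}_R(N,N)\cong\operatorname{Ext}^{2t+1}_R(M,N)=0.$$
This contradicts Theorem 2.

**Case (1).** Dualizing $P$ gives an exact sequence
$$0\to M^*\to P_0^*\to P_1^*\to\dots\to P_{t+1}^*\to W\to0.$$
So $M^*$ is a $(t+2)$-th syzygy, and it is free by Theorem 2. Then $\operatorname{pd}W$ is finite, hence at most $t$ by (A). Therefore $\operatorname{coker}(P_0^*\to P_1^*)$, which is a $t$-th syzygy of $W$, is free.

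The image of $P_0^*\to P_1^*$ is thus a direct summand of $P_1^*$ contained in $\mathfrak mP_1^*$, so it is zero. Hence $P_1\to P_0$ is zero and $M$ is free, a contradiction.

**Case (2).** Return to the original ring. By (A) and the condition $(S_2)$ on $M$, the module $M$ is locally free in codimension one. Since $R$ satisfies $(S_2)$, fact (B) shows that $M$ is reflexive. So $M^*$ is locally free in codimension one and satisfies condition (1). Hence $M^*$ is projective, and so is $M\cong M^{**}$. ∎

## 4. A refinement

**Lemma 3.** *If $R$ is Cohen–Macaulay, then Theorem 2 holds for $(t+1)$-th syzygies.*

*Proof.* We may assume that $0\ne N=\Omega^{t+1}W\subseteq\mathfrak mF_t$. The vanishing of $\operatorname{Tor}^R_i(W,H)$ for $i>t$ shows that (2.3) is exact and that $N\otimes H$ embeds in $F_t\otimes H$. Since $N$ is maximal Cohen–Macaulay, (2.3) gives
$$\operatorname{Hom}_R(k,N\otimes H)\cong\operatorname{Ext}^t_R(k,N)\ne0.$$
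Choose a nonzero $\eta\in N\otimes H$ with $\mathfrak m\eta=0$. Some coordinate $f$ of the inclusion $N\subseteq F_t$ has $(f\otimes1)(\eta)\ne0$. So (2.4) holds, and Steps 2 and 3 apply unchanged. ∎

The lemma fails for $t$-th syzygies. The canonical module $\omega$ of a complete non-Gorenstein normal local domain of dimension two is a nonfree second syzygy, free away from $\mathfrak m$, and $\operatorname{Ext}^1_R(\omega,\omega)=0$.

**Theorem 4.** *Theorem 1 remains true with condition (3) replaced by the following: for some $n\ge0$, the module $M$ is an $n$-th syzygy and*
$$\operatorname{Ext}^i_R(M,R)=\operatorname{Ext}^j_R(M,M)=0\quad\text{for }1\le i\le2d-n\text{ and }1\le j\le d-1.$$

*Proof.* Suppose that $M$ is not projective, and localize as in Section 3. If $p=\operatorname{pd}M$ is finite, then $p\ge1$, and $p>2d-n$ by (A). Then $M$ is an $n$-th syzygy of a module of projective dimension $p+n>2d\ge t$, contradicting (A). So $\operatorname{pd}M=\infty$ and $t\ge2$, as before.

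Put $r=t+1$ if $t=d$, and $r=t+2$ if $t<d$. In both cases $t+r-1\le2d$. Let $a=\max\{r-n,0\}$. Then $N=\Omega^aM$ is a nonfree $r$-th syzygy.

For $0\le s<a$ we have $t+s\le2d-n$, so the right term of (3.1) vanishes. Hence
$$\operatorname{Ext}^{t-1}_R(N,N)\cong\operatorname{Ext}^{t-1+a}_R(M,\Omega^aM)=0.$$
This contradicts Lemma 3 if $t=d$, and Theorem 2 if $t<d$. ∎

Taking $n=0$ lowers $2d+1$ to $2d$ in Theorem 1(3).

Theorem 4 also contains Kimura's more general form of (3) [K, Corollary 2.12(3)]. That result assumes $\operatorname{Ext}^i_R(M,R)=0$ for $1\le i\le2d+1-n$ and $\operatorname{Ext}^i_R(\operatorname{Tr}M,R)=0$ for $1\le i\le n$, where $\operatorname{Tr}M$ is the Auslander transpose. Under the latter condition, dualizing a projective resolution of $\operatorname{Tr}M$ exhibits $M$ as an $n$-th syzygy.
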